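\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Zcl}[1]{\overline{#1}}
\newcommand{\Tower}{\textsc{Tower}}
\newcommand{\ite}[3]{\langle #1 \mathbin{?} #2 : #3\rangle}
\newcommand{\ff}[2]{#1^{\underline{#2}}}
\DeclareMathOperator{\wpre}{wp}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Polynomial Invariants for Single-Path Loops:\\
Tower Bounds and Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
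The strongest polynomial invariant of an affine program is computable,
and that of a polynomial program with branching is not. We study the
case in between, a loop that iterates a single polynomial map. We prove
that it is \Tower-hard to decide whether the strongest invariant of such
a loop is a finite set, already for quadratic maps. The same holds for
point-to-point reachability and for the Skolem Problem for polynomial
recurrences. For the dual object, the weakest algebraic precondition, we
obtain matching bounds: its nonemptiness is \Tower-complete. The upper
bound also lowers the cost of checking an invariant from Ackermannian to
\Tower. Finally, the strongest invariant is uncomputable for loops with
one linear guard, and the strongest moment invariant is uncomputable for
unguarded loops with random choice. Computability for unguarded
deterministic loops remains open.
\end{abstract}

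\section{Introduction}

\paragraph{Invariants}
The polynomial relations that hold among the variables of a program at a
given location form an ideal. Its zero set, the Zariski closure of the
reachable states, is the \emph{strongest polynomial invariant} at that
location. Every polynomial equation that a verifier might establish there
follows from this one object, so one would like to know for which
programs it can be computed, and at what cost.

\paragraph{Affine Programs}
Karr~\cite{Karr76} showed how to find all affine relations of a program
with affine assignments and nondeterministic branching. Hrushovski,
Ouaknine, Pouly, and Worrell~\cite{HOPW18} showed how to find all
polynomial relations, by computing the Zariski closure of a finitely
generated matrix semigroup. Later work gave an elementary algorithm for
matrix groups~\cite{NPSSW22}, extended computability to one-counter
control~\cite{ANSW25}, and placed finiteness of matrix monoids in
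polynomial space~\cite{AGLSW26}.

\paragraph{Polynomial Programs}
When assignments may be polynomial, one can still check a proposed
relation~\cite{MS04}, although the problem is
Ackermann-complete~\cite{BDSW17}. The strongest invariant is no longer
computable~\cite{HOPW23}. Both lower bounds use branching to guess the
run of a counter system.

\paragraph{Single-Path Loops}
This leaves the simplest nonlinear programs, those of the form
\[ x:=a;\quad \textbf{while true do } x:=F(x), \]
with $F$ a polynomial map. M\"ullner, Moosbrugger, and
Kov\'acs~\cite{MMK24} proved that computing their strongest invariants is
at least as hard as the Skolem Problem for linear recurrences. They proved
the same for point-to-point reachability, and for the moment invariants
of unguarded probabilistic loops. Skolem-hardness shows that an algorithm
would require a breakthrough, but it does not exclude an efficient one.

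The sequences that such loops produce are known as polynomial recursive
sequences. Clemente, Donten-Bury, Mazowiecki, and Pilipczuk~\cite{CDMP23}
proved that it is PSPACE-hard to decide whether such a sequence has a
zero term, and also whether all its terms are zero. For the latter
problem they record only the Ackermannian upper bound of~\cite{BDSW17}.
These are the best bounds that we know of.

\paragraph{Main Contribution}
We show that single-path loops are governed by the tower function
$T(0)=1$, $T(k+1)=2^{T(k)}$.
\begin{enumerate}
\item \emph{Strongest invariants are non-elementary.} For quadratic loops
over $\Z$ it is \Tower-hard to decide whether the strongest invariant is
finite, whether the loop reaches the origin, and whether it meets a given
hyperplane (Theorem~\ref{thm:main}). The equations of the invariant can
require degree that is a tower in the number of variables
(Theorem~\ref{thm:degree}).

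\item \emph{Weakest preconditions are \Tower-complete.} This is the exact
complexity of deciding whether some initial state keeps given polynomial
equations true forever (Theorem~\ref{thm:wp}). The upper bound also puts
in \Tower{} the checking of an invariant, and hence zeroness and
equivalence of polynomial recursive sequences
(Corollary~\ref{cor:check}).

\item \emph{A guard or a random choice gives undecidability.} The strongest
invariant of a deterministic loop with a single guard $g>0$ is
uncomputable (Theorem~\ref{thm:guard}). For unguarded probabilistic
loops, even the single relation $\Ex[z]=0$ is undecidable
(Theorem~\ref{thm:prob}). This settles the probabilistic case left open
in~\cite{MMK24}.
\end{enumerate}
We fall short of deciding whether the strongest invariant of an unguarded
deterministic loop is computable. What we prove is that no elementary
algorithm exists, whatever the status of the Skolem Problem.

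The obstacle in item~1 is that a loop cannot simulate a machine exactly.
By Theorem~\ref{thm:run}, no polynomial can stay zero until an arbitrary
machine halts and then become nonzero. We therefore simulate the machine
approximately, so that its status shows only in the \emph{sign} of an
integer. We then observe that a loop can turn the sign of an integer into
an exact zero, provided that the integer has stopped changing. The same
observation, applied repeatedly, makes an integer stop changing after a
tower of steps.

\paragraph{Sources of the Techniques}
Recording an event by multiplying with a factor that vanishes is a device
of~\cite{BDSW17,HOPW23,MMK24}. Novikov and Yakovenko~\cite{NY99} proved a
tower bound on the chains of varieties generated by a polynomial map,
assuming that the map preserves dimension. Our upper bound also proceeds
by induction on dimension, but needs no such assumption. Building each
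clock from a shorter one is in the tradition of Stockmeyer~\cite{Sto74}.
Machines have been simulated by analytic maps and flows
in~\cite{KS96,KM99,GCB08}, and Theorem~\ref{thm:guard} belongs to that
line of work. Our simulation uses the familiar approximation of maximum
by addition on a logarithmic scale, as in
ultradiscretisation~\cite{TTMS96}. The proof of Theorem~\ref{thm:prob}
stores counters in the degrees of polynomials. For a related
undecidability result about polynomials under substitution,
see~\cite{BPS18}.

\paragraph{Other Approaches}
Two neighbouring questions have recently been answered negatively:
mortality of $2\times2$ integer matrices~\cite{QSDL26}, and the existence
of polyhedral invariants for programs with linear
arithmetic~\cite{Mon26}. Both concern systems with several transitions.
In arithmetic dynamics, the times at which one orbit meets a variety are
the subject of the dynamical Mordell--Lang conjecture~\cite{BGT16}. Our
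examples show that an effective form of that conjecture cannot bound the
first such time by an elementary function of the input.

\section{Two Illustrative Examples}
\label{sec:examples}

Throughout the paper the assignments in a loop body are simultaneous.

The first example starts from $t=0$, with all other variables equal to
$1$, and repeats the assignments
\[
t:=t+1,\qquad
\begin{aligned}
w_1&:=w_1(1-t), & u_1&:=u_1(1+w_1),\\
w_2&:=w_2(u_1-t), & u_2&:=u_2(1+w_2).
\end{aligned}
\]
Its first states are as follows.
\[
\begin{array}{c|ccccccc}
t   &0&1&2&3&4&5&6\\ \hline
w_1 &1&1&0&0&0&0&0\\
u_1 &1&2&4&4&4&4&4\\
w_2 &1&1&1&2&2&0&0\\
u_2 &1&2&4&8&24&72&72
\end{array}
\]
When $w_1$ vanishes, $u_1$ freezes at $4$. When $t$ catches up with that
value, $w_2$ vanishes and $u_2$ freezes at $72$. The strongest invariant
is a line together with five isolated points. A third pair $(w_3,u_3)$ of
the same form has $w_3=200\cdot 67!/(72-t)!$ for $5\le t\le72$, so $u_3$
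freezes above $10^{1000}$. With a fourth pair we have a quadratic loop in
nine variables whose strongest invariant has more than $10^{1000}$
isolated points. By B\'ezout's inequality, it cannot be defined by
equations of degree below $10^{100}$.

The second example concerns preconditions. Suppose that part of a loop
maintains a value $s$ that equals $1$ at every $P$-th step and $0$
otherwise. Add a variable $\zeta$ that is never changed, and the
assignment
\[ a:=s\zeta+(1-s)a^2 . \]
Ignoring the first period, the equation $s(a+1)=0$ holds forever precisely
when $\zeta^{2^{P-1}}=-1$. A quadratic equation thus forces $\zeta$ to be
a root of unity of order $2^P$. In Section~\ref{sec:wp} we use the powers
of $\zeta$ to drive a new signal of period $P2^P$. Starting from $P=1$,
the periods are $2$, $8$, $2048$, $2^{2059}$, and so on.

\section{Mathematical Background}

\subsection{Algebraic Geometry}
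By a \emph{variety} we mean the common zero set in $\Cx^m$ of a set of
polynomials. We write $\Zcl{S}$ for the smallest variety containing $S$.
The \emph{degree} of a variety is the sum of the degrees of all its
irreducible components, and so it bounds their number. The empty variety
has dimension $-1$. We use the following standard forms of B\'ezout's
inequality~\cite{Hei83,HS80}, in which $X,Y\subseteq\Cx^m$ are varieties
and $d\ge1$.
\begin{enumerate}
\item[(B1)] We have $\deg(X\cap Y)\le\deg X\cdot\deg Y$ and
$\deg(X\cup Y)\le\deg X+\deg Y$.
\item[(B2)] If $X$ is defined by polynomials of degree at most $d$, then
$\deg X\le d^m$.
\item[(B3)] If $F:\Cx^m\to\Cx^m$ is a polynomial map of degree at most
$d$, then $\deg\Zcl{F(X)}\le d^m\deg X$.
\end{enumerate}
In (B3), the variety $\Zcl{F(X)}$ has dimension at most $\dim X$, and it
is irreducible if $X$ is. Given equations with rational coefficients, one
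can compute in elementary time the dimension of the variety that they
define, and decide whether it has a real point.

\subsection{Counter Machines}
A \emph{counter machine} $\M$ has states $1,\ldots,r$, with $r\ge2$, and
two counters with values in $\N$. It starts in state $1$ with both
counters zero, and it halts in state $r$. Each state $q<r$ carries one
instruction, of one of two kinds:
\begin{itemize}
\item increment counter $i$ and go to $q'$;
\item if counter $i$ is zero go to $q'$, and otherwise decrement it and go
to $q''$.
\end{itemize}
Whether $\M$ halts is undecidable~\cite{Min67}.

We write a configuration as a vector $c\in\N^{r+2}$. The first $r$ entries
are the indicator vector of the state, and the last two are the counters.
An increment gives one \emph{rule}, with condition $c_q\ge1$. A test gives
two rules, with conditions $c_q\ge1\wedge c_{r+i}=0$ and
$c_q\ge1\wedge c_{r+i}\ge1$. Let $\chi_\rho(c)\in\{0,1\}$ be the truth
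value of the condition of rule $\rho$, and let
$\Delta_\rho\in\{-1,0,1\}^{r+2}$ be its effect. One step of $\M$ is then
\begin{equation}\label{eq:step}
c\ \longmapsto\ c+\sum_\rho\chi_\rho(c)\,\Delta_\rho .
\end{equation}
This map fixes the halting configurations.

\subsection{The Class \Tower}
The class \Tower{} consists of the problems decidable in time $T(e(n))$
for some elementary function $e$. Hardness is with respect to elementary
many-one reductions~\cite{Sch16}. The class is closed under complement,
and no \Tower-hard problem is decidable in elementary time.

A \emph{bounded instance} is a pair $(\M,k)$, with $k$ in unary, such that
$\M$ either halts within $T(k)$ steps or never halts. Every language in
\Tower{} reduces to the halting problem for bounded instances. Indeed,
given a word, let $\M$ simulate the deciding Turing machine on that word,
and let it diverge on rejection. Minsky's simulation~\cite{Min67} costs a
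fixed number of exponentials, which we absorb into $k$.

\section{Algebraic Invariants for Polynomial Loops}

A \emph{loop} of dimension $m$ is a pair $(F,a)$, where $F$ is a
polynomial self-map of $\Cx^m$ with rational coefficients and $a\in\Q^m$.
It is an \emph{integer loop} if $a$ and the coefficients are integers, and
it is \emph{quadratic} if $\deg F\le2$. The \emph{run} of $F$ from a point
$x_0$ is the sequence $x_n=F^n(x_0)$. The \emph{orbit} of the loop is the
run from $a$. When a run is understood, we write $f_n$ for the value
$f(x_n)$ of a variable or polynomial $f$.

The relation $f=0$ \emph{holds} in the loop if $f$ vanishes on the orbit.
The \emph{strongest invariant} is the variety $\Zcl{\{F^n(a):n\in\N\}}$,
and to compute it is to compute a basis of the ideal of all relations
that hold. It has dimension zero exactly when the orbit is finite.

Dually, the \emph{weakest precondition} of a variety $H$ is
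\[ \wpre(F,H)=\{x\in\Cx^m : F^n(x)\in H\text{ for all }n\in\N\} . \]
It is the largest subvariety of $H$ that $F$ maps into itself. It is also
the set of inputs on which the program
\mbox{\textbf{while} $x\in H$ \textbf{do} $x:=F(x)$} does not terminate.

Since our reductions need only be elementary, it makes no difference
whether polynomials are given by their coefficients or by circuits.

\section{Weakest Preconditions}
\label{sec:wp}

\subsection{How Long a Run Can Stay in a Variety}
We first show that a run which eventually leaves a variety must do so
within a tower of steps. The bound depends neither on the starting point
nor on the coefficients.

\begin{lemma}\label{lem:descent}
Let $F$ be a polynomial self-map of $\Cx^m$ of degree at most $d$, where
$d\ge2$. Let $W\subseteq\Cx^m$ be a variety of dimension at most $\ell$
and degree at most $\delta$, where $\ell\ge0$ and $\delta\ge d^m$. Then
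there is a variety $W'\subseteq W$ of dimension less than $\ell$ and
degree at most $\delta^{\delta+7}$ with the following property. If a run
satisfies $x_i,\ldots,x_{i+\delta}\in W$, then either $x_n\in W$ for all
$n\ge i$, or $x_{i+\delta}\in W'$.
\end{lemma}

\begin{proof}
Let $\mathcal Z$ be the set of $\ell$-dimensional components of $W$. It
has at most $\delta$ members. Define $V$ to be the union of
\begin{itemize}
\item the components of $W$ of dimension less than $\ell$, and
\item the sets $\Zcl{F(Z)}\cap W$, for those $Z\in\mathcal Z$ with
$\Zcl{F(Z)}\notin\mathcal Z$.
\end{itemize}
In the second case $\Zcl{F(Z)}$ is irreducible, has dimension at most
$\ell$, and is not an $\ell$-dimensional component of $W$. Its
intersection with $W$ therefore has dimension less than $\ell$. Thus
$\dim V<\ell$. By (B1) and (B3) we have
$\deg V\le\delta+d^m\delta^2\le2\delta^3$. Put
\[ W'=W\cap\bigcup_{j=0}^{\delta}\Zcl{F^j(V)} . \]
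Then $\dim W'<\ell$, and since $\delta\ge2$,
\[ \deg W'\le\delta\cdot(\delta+1)\cdot d^{m\delta}\cdot2\delta^3
   \le4\delta^{\delta+5}\le\delta^{\delta+7}. \]

Now suppose that $x_i,\ldots,x_{i+\delta}\in W$. If $x_{i+j}\in V$ for
some $0\le j\le\delta$, then $x_{i+\delta}\in W'$ and we are done. So
assume that none of these points lies in $V$. Then $x_i\in Z_0$ for some
$Z_0\in\mathcal Z$. Put $Z_{j+1}=\Zcl{F(Z_j)}$, so that $x_{i+j}\in Z_j$
for all $j$. If $j\le\delta$ were least with $Z_j\notin\mathcal Z$, we
would have $x_{i+j}\in Z_j\cap W\subseteq V$. Hence $Z_0,\ldots,Z_\delta$
all belong to $\mathcal Z$, and two of them coincide. It follows that
every $Z_j$ belongs to $\mathcal Z$, and so $x_n\in W$ for all $n\ge i$.
\end{proof}

Define $\delta_0=d^m$, $\delta_{j+1}=\delta_j^{\delta_j+7}$, and
$L(m,d)=\delta_0+\cdots+\delta_m$. Each $\delta_{j+1}$ is at most doubly
exponential in $\delta_j+3$. Hence $L(m,d)\le T(e(m,d))$ for an elementary
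function $e$.

\begin{theorem}\label{thm:run}
Let $d\ge2$. Let $F$ be a polynomial self-map of $\Cx^m$ of degree at most
$d$, and let $H$ be defined by polynomials of degree at most $d$. If a run
satisfies $x_n\in H$ for all $n\le L(m,d)$, then $x_n\in H$ for all $n$.
\end{theorem}

\begin{proof}
Write $L=L(m,d)$, and suppose that the run leaves $H$ after time $L$. Put
$W_0=H$, which has degree at most $\delta_0$ by (B2). For $0\le j\le m$,
obtain $W_{j+1}\subseteq W_j$ by applying Lemma~\ref{lem:descent} to $W_j$
with $\ell=m-j$ and $\delta=\delta_j$. The first alternative of the lemma
never occurs with $i\le L$, since the run would then stay in $H$. By
induction on $j$ we get
\[ x_n\in W_j\qquad\text{for }\ \delta_0+\cdots+\delta_{j-1}\le n\le L . \]
In particular $x_L\in W_{m+1}$. But $W_{m+1}$ is empty.
\end{proof}

\begin{corollary}\label{cor:check}
It is decidable in \Tower{} whether a given polynomial relation holds in a
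given loop. Within the same time bound one can compute a basis of the
space of relations of degree at most a given $d$.
\end{corollary}

\begin{proof}
Put $d'=\max(2,d,\deg F)$. A polynomial of degree at most $d$ vanishes on
the orbit if and only if it vanishes on the first $L(m,d')+1$ points. This
is a system of linear equations in its coefficients, of size elementary
in $L(m,d')$ and the input.
\end{proof}

\subsection{Clocks}
For the lower bound we build periodic signals of very long period. For
polynomials $s,f,g$ we write $\ite{s}{f}{g}$ for $sf+(1-s)g$. Along a
given run, we call a polynomial $s$ a \emph{$P$-clock} if there is a
residue class modulo $P$ such that, for all large $n$, we have $s_n=1$
when $n$ lies in the class and $s_n=0$ otherwise. The large $n$ with
$s_n=1$ are its \emph{ticks}. We say that an equation holds
\emph{eventually} if it holds at all large times. Note that $\wpre(F,H)$
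is nonempty if and only if the equations of $H$ hold eventually along some
run, because we may discard a prefix of the run.

A \emph{tester} for a polynomial $y$, driven by $s$, consists of two new
variables $a,p$. Its \emph{output} is the polynomial $o=p(1+a)/2$, and its
assignments are
\[ a:=\ite{s}{y}{a^2},\qquad p:=\ite{s}{1}{o} . \]

\begin{lemma}\label{lem:tester}
Suppose that $s$ is a $P$-clock and that $n$ is a tick. Then
$a_{n+P}=y_n^{2^{P-1}}$. If moreover $y_n^{2^P}=1$, then $o_{n+P}=1$ when
$y_n=1$, and $o_{n+P}=0$ otherwise.
\end{lemma}

\begin{proof}
By induction, for $1\le j\le P$ we have
\[ a_{n+j}=y_n^{2^{j-1}},\qquad
   o_{n+j}=\prod_{i=0}^{j-1}\frac{1+y_n^{2^i}}{2} . \]
Hence $o_{n+P}=2^{-P}\sum_{i<2^P}y_n^{\,i}$, and we sum the geometric
series.
\end{proof}

A \emph{stage} over $s$ has two new variables $\zeta,y$, with assignments
\[ \zeta:=\zeta,\qquad y:=\ite{s}{\zeta y}{y} . \]
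It also has a tester $(a,p)$ for $\zeta$, and a tester $(a',p')$ for $y$
with output $o'$. Both testers are driven by $s$. The \emph{equations} of
the stage are
\[ s\,(a+1)=0,\qquad s\,(a'^{\,2}-1)=0, \]
and its \emph{signal} is the polynomial $s^+=s\,o'$.

\begin{lemma}\label{lem:stage}
Suppose that $s$ is a $P$-clock along a run.
\begin{enumerate}
\item[(i)] If the equations of the stage hold eventually, then $\zeta$ is
a root of unity of order $2^P$, and $s^+$ is a $P2^P$-clock all of whose
ticks are ticks of $s$.
\item[(ii)] If $s_n\in\{0,1\}$ for all $n$, if $\zeta$ has order $2^P$,
and if $y_0=1$, then the equations hold eventually.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tester}, the first equation holds eventually if and only
if $\zeta^{2^{P-1}}=-1$, that is, if and only if $\zeta$ has order $2^P$.
The second holds eventually if and only if $y_n^{2^P}=1$ at all late ticks
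$n$. This gives (ii), since there $y$ is always a power of $\zeta$. For
(i), note that $y$ is multiplied by $\zeta$ from each tick to the next. It
therefore equals $1$ at exactly one tick in every $2^P$. By
Lemma~\ref{lem:tester}, $s^+$ equals $1$ at the tick following each of
these, and $0$ at all other large times.
\end{proof}

\subsection{Completeness}

\begin{theorem}\label{thm:wp}
Given a polynomial map $F$ and equations for a variety $H$, both with
rational coefficients, it is \Tower-complete to decide whether
$\wpre(F,H)$ is nonempty. It is also \Tower-complete to decide whether it
has a real point.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:run}, $\wpre(F,H)$ is defined by the polynomials
$h\circ F^n$, where $h$ ranges over the equations of $H$ and
$n\le L(m,d)$. This gives both upper bounds. Hardness over $\R$ follows
from hardness over $\Cx$ by splitting each variable into its real and
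imaginary parts. It remains to prove hardness over $\Cx$.

Let $(\M,k)$ be a bounded instance. Let $s^{(0)}$ be the constant $1$,
which is a $1$-clock. For $i=1,\ldots,k+1$ add a stage over $s^{(i-1)}$,
and call its signal $s^{(i)}$. Put $P_0=1$ and $P_{i+1}=P_i2^{P_i}$, so
that $P_i\ge T(i)$. By Lemma~\ref{lem:stage}(i), if the equations of the
first $i$ stages hold eventually, then $s^{(i)}$ is a $P_i$-clock.

There is a run along which the equations of all stages hold eventually.
Indeed, suppose that we have such a run for the first $i$ stages. After
discarding a prefix, $s^{(i)}$ takes only the values $0$ and $1$. The next
stage does not affect the earlier ones, so we can extend the run to it by
Lemma~\ref{lem:stage}(ii).

Write $s=s^{(k)}$, $s^+=s^{(k+1)}$, $P=P_k$, and $K=2^P$. Let $\zeta$ be
the root variable of the last stage. We add an unchanging variable
$\xi$, variables $e_1,\ldots,e_r$ for the state of $\M$, and variables
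$\gamma_1,\gamma_2$. A counter value $c$ will be stored as $\zeta^c$. We
also add two testers driven by $s$, with outputs $o_1,o_2$. Their inputs
are specified below.

For a rule $\rho$ of state $q$, let $\pi_\rho$ be $e_q$, $e_qo_i$, or
$e_q(1-o_i)$, according as $\rho$ increments, finds counter $i$ zero, or
decrements counter $i$. Define
\begin{align*}
e_j^*&=e_j+\sum_\rho\pi_\rho\Delta_{\rho,j},\\
\gamma_i^*&=\gamma_i\Bigl(1+(\zeta-1)\sum_{\rho:\,\Delta_{\rho,r+i}=1}\pi_\rho
   +(\xi-1)\sum_{\rho:\,\Delta_{\rho,r+i}=-1}\pi_\rho\Bigr).
\end{align*}
Let $\iota=(1,0,\ldots,0;1,1)$ encode the initial configuration. The
assignment to the vector $(e;\gamma)$ is
\begin{equation}\label{eq:machine}
(e;\gamma):=s^+\iota+(s-s^+)\,(e^*;\gamma^*)+(1-s)\,(e;\gamma) .
\end{equation}
The input of the $i$-th new tester is the right-hand side of this
assignment to $\gamma_i$. This completes the definition of $F$. The
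variety $H$ is defined by the equations of the stages, together with
$\zeta\xi=1$ and $e_r=0$.

Consider any run along which the equations of the stages and $\zeta\xi=1$
hold eventually. Such runs exist, and along them $\zeta$ has order $K$.
Let $n$ be a late tick of $s^+$. We claim that for $0\le j<K$ the vector
$(e;\gamma)$ encodes the configuration of $\M$ after $j$ steps, at all
times from $n+jP+1$ to $n+(j+1)P$.

For $j=0$ this is clear from~\eqref{eq:machine}. Let $1\le j<K$. At time
$n+jP$ we have $s=1$ and $s^+=0$. The new testers were loaded at the
previous tick with the values that $\gamma_1,\gamma_2$ have held since.
Each of these is $\zeta^c$ for a counter value $0\le c<K$. By
Lemma~\ref{lem:tester}, $o_i$ is now $1$ if counter $i$ is zero, and $0$
otherwise. Thus $\pi_\rho$ is the truth value of the condition of $\rho$,
and~\eqref{eq:machine} performs the step~\eqref{eq:step}. The vector then
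stays unchanged until the next tick. This proves the claim.

The next tick of $s^+$ is $n+KP$, so the claim covers all large times.
Hence $e_r=0$ holds eventually if and only if $\M$ does not halt within
$K-1$ steps. Since $K-1\ge P\ge T(k)$, we conclude that $\wpre(F,H)$ is
nonempty if and only if $\M$ never halts.
\end{proof}

In particular, no elementary function can replace $L(m,d)$ in
Theorem~\ref{thm:run}.

\section{Guards and Random Choice}

\subsection{Simulation up to Sign}
The next proposition also supplies the simulation for
Section~\ref{sec:main}. The idea is to store a number $c$ approximately
as $B^c$, and to square the base $B$ at every step. The errors in the
exponents then form a convergent series.

\begin{proposition}\label{prop:sign}
Given a counter machine $\M$, one can compute in elementary time an
integer loop with infinite orbit, and an integer polynomial $\sigma$, such
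that $\sigma_n\ge1$ if $\M$ halts within $n$ steps, and $\sigma_n\le-1$
otherwise.
\end{proposition}

\begin{proof}
Let $\M$ have $R$ rules. We first define a rational map in positive
variables $B,Y_1,\ldots,Y_{r+2}$. Put
\[ \Theta(Y)=\frac{1+Y^3/B}{1+Y^3/B^2} . \]
For a rule $\rho$ of state $q$, let $X_\rho$ be
\[ \Theta(Y_q),\qquad
   1+\frac{\Theta(Y_q)}{\Theta(Y_{r+i})},\qquad\text{or}\qquad
   1+\frac{\Theta(Y_q)\,\Theta(Y_{r+i})}{B}, \]
according as $\rho$ increments, finds counter $i$ zero, or decrements
counter $i$. The assignments are
\begin{equation}\label{eq:lift}
B:=B^2,\qquad Y_j:=\Bigl(Y_j\prod_\rho X_\rho^{\Delta_{\rho,j}}\Bigr)^2 .
\end{equation}

Suppose that $B>1$, and write $\eta=1/\log_2B$ and $y_j=\log_BY_j$. For
every real $v$,
\begin{equation}\label{eq:max}
0<\log_B(1+B^v)-\max(0,v)\le\eta .
\end{equation}
It follows that $\log_B\Theta(Y_j)$ is within $\eta$ of
$\max(0,3y_j-1)-\max(0,3y_j-2)$. The latter is $0$ for $y_j\le1/3$, and
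$1$ for $y_j\ge2/3$.

Suppose now that $\|y-c\|_\infty\le1/3$ for a configuration $c$. Then
$\log_B\Theta(Y_j)$ is within $\eta$ of the truth value of $c_j\ge1$. For
bits $b,b'$, the numbers $\max(0,b-b')$ and $\max(0,b+b'-1)$ are the truth
values of $b\wedge\neg b'$ and $b\wedge b'$. Using~\eqref{eq:max} once
more, we obtain
\begin{equation}\label{eq:err}
|\log_BX_\rho-\chi_\rho(c)|\le3\eta .
\end{equation}
Since $B$ is squared along with the other variables, the
assignment~\eqref{eq:lift} replaces $y$ by
$y+\sum_\rho(\log_BX_\rho)\Delta_\rho$, and it halves $\eta$.
By~\eqref{eq:step} and~\eqref{eq:err}, one step of the map and of the
machine increases $\|y-c\|_\infty$ by at most $3R\eta$.

Start with $B=2^{18R}$, so that $\eta_0=1/(18R)$, and with $y$ equal to
the initial configuration. By induction, after $n$ steps the error is at
most
\[ 3R\eta_0\sum_{j<n}2^{-j}<6R\eta_0=\tfrac13 . \]
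Hence $Y_r^2\le B^{2/3}<B$ before $\M$ halts, and $Y_r^2\ge B^{4/3}>B$
from then on.

It remains to clear denominators. No subtraction occurs
in~\eqref{eq:lift}. We can therefore write its assignments as
$Y_j:=f_j(Y,B)/f_0(Y,B)$, where $f_0,\ldots,f_{r+2}$ are nonzero
polynomials with coefficients in $\N$. Let $e$ bound their degrees. The
integer loop has variables $B,D,A_1,\ldots,A_{r+2}$ and assignments
\[ B:=B^2,\qquad D:=D^ef_0(A/D,B),\qquad A_j:=D^ef_j(A/D,B) . \]
It starts with $D=1$ and $A=Y$. Its variables remain positive integers,
and $Y=A/D$ at all times. We take $\sigma=A_r^2-BD^2$. The orbit is
infinite because $B$ increases.
\end{proof}

\subsection{One Linear Guard}
The strongest invariant of a guarded loop is the Zariski closure of the
set of states in which the guard is evaluated.

\begin{theorem}\label{thm:guard}
Consider programs
\[ x:=a;\quad\textbf{while } g>0 \textbf{ do } x:=F(x), \]
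where $(F,a)$ is an integer loop and $g$ is one of its variables. It is
undecidable whether such a program terminates, and its strongest invariant
is uncomputable.
\end{theorem}

\begin{proof}
Let $(F_0,a_0)$ and $\sigma$ be given by Proposition~\ref{prop:sign}. Add a
variable $g$ with initial value $-\sigma(a_0)$ and assignment
$g:=-\sigma\circ F_0$. The program terminates if and only if $\M$ halts.
Its states are pairwise distinct, so it terminates if and only if its
strongest invariant has dimension zero.
\end{proof}

\subsection{Random Choice}
An \emph{unguarded probabilistic loop} consists of an initial state and
finitely many polynomial maps $F_1,\ldots,F_J$. Each iteration applies one
of the maps, chosen uniformly and independently of the past. Following
\cite{MMK24}, its \emph{strongest moment invariant} of order $d\ge1$ is
the ideal of polynomial relations that hold, at all times, among the
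expectations of the monomials of degree at most $d$.

If the choice were nondeterministic, any given relation among the
variables could be checked~\cite{MS04}. The situation for expectations is
different.

\begin{theorem}\label{thm:prob}
Given an unguarded probabilistic loop with quadratic integer maps, and one
of its variables $z$, it is undecidable whether $\Ex[z_n]=0$ for all $n$.
Hence, for every $d\ge1$, the strongest moment invariant of order $d$ is
uncomputable.
\end{theorem}

\begin{proof}
Given $\M$, take variables $y_1,y_2,z_1,\ldots,z_r$. If state $q$
increments counter $i$ and goes to $q'$, include the map
\[ z_q:=y_iz_{q'},\quad y_i:=y_i-1 . \]
If state $q$ tests counter $i$, going to $q'$ on zero and to $q''$
otherwise, include the three maps
\[ (z_q:=z_{q'},\ y_i:=0),\qquad
   (z_q:=z_{q''},\ y_i:=y_i+1),\qquad
   (z_q:=-z_{q''}) . \]
Each of these maps sets all $z_j$ with $j\ne q$ to zero, and leaves alone
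any $y$-variable that it does not mention. The initial state $x_0$ has
$y_1=y_2=-1$, $z_r=1$, and $z_j=0$ for $j<r$.

Define a linear operator on polynomials by
$\Lambda f=\sum_{j=1}^Jf\circ F_j$. By induction on $n$,
\[ \Ex[f(x_n)]=J^{-n}(\Lambda^nf)(x_0) . \]
Write $\ff{y}{b}=y(y-1)\cdots(y-b+1)$, with $\ff{y}{0}=1$. To the
configuration $c$ with state $q$ and counter values $b_1,b_2$, associate
the polynomial
\[ f_c=z_q\,\ff{y_1}{b_1}\,\ff{y_2}{b_2} . \]
Only the maps of state $q$ contribute to $\Lambda f_c$. In particular
$\Lambda f_c=0$ if $c$ is halting. Otherwise we use the identities
\[ y\cdot\ff{(y-1)}{b}=\ff{y}{b+1},\qquad
   \ff{(y+1)}{b}-\ff{y}{b}=b\,\ff{y}{b-1},\qquad
   \ff{0}{b}=\begin{cases}1&b=0,\\0&b\ge1,\end{cases} \]
where the middle expression is $0$ for $b=0$. They show that
$\Lambda f_c$ is a positive integer multiple of $f_{c'}$, where $c'$ is
the successor of $c$.

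The initial configuration has $f_c=z_1$. Moreover $f_c(x_0)\ne0$ exactly
when $c$ is halting. So the expectation of $z_1$ is nonzero at time $n$ if
and only if $\M$ first reaches its halting state after exactly $n$ steps.
The last assertion of the theorem follows because membership in an ideal
can be decided from a basis.
\end{proof}

\section{The Strongest Invariant of a Single-Path Loop}
\label{sec:main}

We return to unguarded deterministic loops. First we analyse the loop of
Section~\ref{sec:examples}, which produces an exact event after a tower of
steps. We then use that event to read off the sign computed by
Proposition~\ref{prop:sign}.

\subsection{Sequences That Settle}
We say that a sequence of integers $(u_n)$ \emph{settles at} $N\in\N$ if
$u_n>n$ for all $n<N$, and $u_n=N$ for all $n\ge N$.

\begin{lemma}\label{lem:settle}
Suppose that $(u_n)$ settles at $N$. Define $w_0=v_0=1$ and
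\[ w_{n+1}=w_n(u_n-n),\qquad v_{n+1}=v_n(1+w_n) . \]
Then $w_n\ge1$ for $n\le N$, and $w_n=0$ for $n>N$. Moreover $(v_n)$ is
constant from time $N+1$ on, and it settles at some $N'\ge2^{N+1}$.
\end{lemma}

\begin{proof}
The factor $u_n-n$ is a positive integer for $n<N$, and it is zero for
$n=N$. This gives the claim about $w$. It follows that $v_n\ge2^n>n$ for
$n\le N+1$, and that $v_n=v_{N+1}$ for $n\ge N+1$. So $(v_n)$ settles at
$N'=v_{N+1}\ge2^{N+1}$.
\end{proof}

Let $\mathcal T_k$ be the quadratic loop in the $2k+3$ variables
$t,w_1,u_1,\ldots,w_{k+1},u_{k+1}$ with assignments
\[ t:=t+1,\qquad w_i:=w_i(u_{i-1}-t),\qquad u_i:=u_i(1+w_i)
   \qquad(1\le i\le k+1). \]
Here $u_0$ stands for the constant $1$. Initially $t=0$ and all other
variables equal $1$. The constant sequence $u_0$ settles at $N_0=1$. By
Lemma~\ref{lem:settle} and induction, each $u_i$ settles at some
$N_i\ge2^{N_{i-1}+1}$. Thus $N_k\ge T(k)$, and
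\begin{equation}\label{eq:window}
w_{k+1}\ge1\ \text{ at all times }n\le N_k,\qquad
w_{k+1}=0\ \text{ at all times }n>N_k .
\end{equation}

\begin{theorem}\label{thm:degree}
The strongest invariant of $\mathcal T_k$ is the union of a line and more
than $T(k)$ isolated points. Every system of equations that defines it
contains an equation of degree at least $T(k)^{1/(2k+3)}$.
\end{theorem}

\begin{proof}
From time $N_k+1$ on, all variables except $t$ are constant. The
corresponding states are dense in a line on which $w_{k+1}=0$. The
$N_k+1$ earlier states are distinct, and by~\eqref{eq:window} they lie off
this line. The degree bound now follows from (B2).
\end{proof}

\subsection{Turning a Sign into a Zero}
Theorem~\ref{thm:degree} concerns the size of the output. To show that
even a single bit of the output is hard to obtain, we combine the two
constructions.

\begin{proposition}\label{prop:hit}
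Given a bounded instance $(\M,k)$, one can compute in elementary time an
integer loop with variables $z$ and $t$ such that $t_n=n$ for all $n$, and
such that $z_n=t_n$ for some $n$ if and only if $\M$ halts.
\end{proposition}

\begin{proof}
Run $\mathcal T_k$ side by side with the loop of
Proposition~\ref{prop:sign}. Write $w=w_{k+1}$ and $N=N_k$. Add a variable
$z$ with initial value $-1$ and assignment
\[ z:=z+w\,(z^2+t+2)\,\sigma . \]

If $\M$ never halts, then $\sigma_n\le-1$ and $w_n\ge0$ for all $n$. Hence
$z_n\le-1<t_n$ for all $n$.

If $\M$ halts, then it does so within $T(k)\le N$ steps, so
$\sigma_N\ge1$. Also $w_N\ge1$ by~\eqref{eq:window}. Since $z_N$ is an
integer, we have $z_N+z_N^2\ge0$, and therefore
\[ z_{N+1}\ge z_N+z_N^2+N+2\ge N+2 . \]
By~\eqref{eq:window}, the variable $z$ never changes after time $N+1$.
Hence $z_n=t_n$ at time $n=z_{N+1}$.
\end{proof}

\subsection{The Lower Bound}

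\begin{theorem}\label{thm:main}
For quadratic integer loops, each of the following problems is
\Tower-hard:
\begin{enumerate}
\item[(i)] Does the strongest invariant have dimension zero, that is, is
the orbit finite?
\item[(ii)] Does the orbit contain the origin?
\item[(iii)] Does the orbit meet a given hyperplane?
\end{enumerate}
In particular, no algorithm computes the strongest invariant of a
single-path polynomial loop in elementary time.
\end{theorem}

\begin{proof}
Given a bounded instance $(\M,k)$, let $(F,a)$ be the loop of
Proposition~\ref{prop:hit}. Let $(x_n)$ be its orbit, and let $d\ge1$
bound the degree of $F$.

We first make the event $z=t$ collapse the orbit. Introduce a vector of
variables $X=(X_0,X')$, where $X'$ has an entry $X_v$ for each variable
$v$ of $F$. Define
\[ G(X)=(X_z-X_t)\,X_0^{\,d}\,\bigl(1,\;F(X'/X_0)\bigr) . \]
This is a polynomial map with integer coefficients, homogeneous of degree
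$e=d+1$. By induction,
\[ G^n(1,a)=\lambda_n\,(1,x_n),\qquad\text{where }\ \lambda_0=1,\quad
   \lambda_{n+1}=\lambda_n^{\,e}\,(z_n-t_n) . \]
If $\M$ halts, then $\lambda_n=0$ for all large $n$. Otherwise no
$\lambda_n$ is zero, and the points $G^n(1,a)$ are pairwise distinct,
since the $n$-th has $X_t/X_0=n$.

We now reduce the degree. For $1\le j\le e$, let $\nu_j(X)$ be the vector
of all monomials in $X$ whose degree is between $1$ and $j$. For $j<e$,
the vector $\nu_{j+1}(X)$ is a quadratic function of $\nu_j(X)$. The
vector $G(X)$ is a linear function of $\nu_e(X)$. These functions can be
chosen with integer coefficients and without constant terms. Form a loop
with $e$ blocks of variables, the $j$-th of the same length as $\nu_j$.
For $j<e$, block $j+1$ is assigned the quadratic function of block $j$,
and block $1$ is assigned the linear function of block $e$. Initially
block $1$ holds $(1,a)$ and the other blocks are zero.

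At time $en+j-1$, block $j$ holds $\nu_j(G^n(1,a))$ and the other blocks
are zero. Let $h$ be the sum, over all blocks, of the variable that stores
the monomial $X_0$. At that time $h=\lambda_n$.

If $\M$ halts, then this quadratic loop eventually rests at the origin. Its
orbit is then finite, and it meets the hyperplane $h=0$. If $\M$ never
halts, then the orbit is infinite and avoids that hyperplane, and so it
also avoids the origin. This proves the three hardness results. The final
assertion follows from (i), since the dimension of a variety can be
computed from its equations in elementary time.
\end{proof}

\section{Conclusion}
For single-path polynomial loops, weakest algebraic preconditions have
complexity exactly \Tower, and strongest invariants are at least that
hard. One linear guard, or a random choice in the case of moments, takes
the synthesis problem beyond computability.

Two questions remain. The first is whether the strongest invariant of an
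unguarded deterministic loop is computable. A positive answer would decide
the Skolem Problem~\cite{MMK24}. Our method seems unable to give a
negative one, since it reads a sign only after the relevant integer has
stopped changing, and it spends two variables on each exponential in the
waiting time.

The second is the exact complexity of checking a relation from a given
rational initial state, which now lies between PSPACE~\cite{CDMP23} and
\Tower. The lower bound of Theorem~\ref{thm:wp} does not carry over,
because it needs initial values that are roots of unity of enormous order.
For the same reason, any elementary bound on the length of the run to be
inspected would have to use the arithmetic of the input, and not only its
dimension and degree.

\end{document}
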